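\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0.25ex}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Desc}{Desc}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\key}{key}
\newcommand{\cK}{\mathcal K}

\title{Computing the Tutte Decomposition by Sweeping an $st$-Numbering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
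The Tutte-decomposition cuts a 2-connected graph along 2-separators into cycles, 3-connected graphs and edges. Hopcroft and Tarjan showed in 1973 that it can be computed in linear time, and Bourneuf and Planken recently gave a structural proof of this theorem. We give a short, self-contained proof. We first number the vertices so that every connected set which two vertices cut off from a fixed edge is an interval, with one of the two vertices on each side of it. A single left-to-right sweep with one stack then splits the graph into triangles and 3-connected graphs, from which the decomposition is read off.
\end{abstract}

\section{Introduction}

Connected components and blocks are both found by a few lines of depth-first search. The next level of connectivity is described by a theorem of Tutte \cite{Tutte}: a 2-connected graph has a canonical tree-decomposition along 2-separators whose torsos are cycles, 3-connected graphs and single edges. This is the \emph{Tutte-decomposition}, and its torsos are the \emph{triconnected components}. Under the name of SPQR tree \cite{DT}, it is a standard tool for planarity and graph drawing. By the work of Cunningham and Edmonds \cite{CE}, it displays exactly those 2-separations which cross no other.

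Computing it has remained much more involved than computing blocks. The first linear-time algorithm is due to Hopcroft and Tarjan \cite{HT}, with corrections by Gutwenger and Mutzel \cite{GM}. Tsin \cite{Tsin} later saved one pass over the graph by means of a graph transformation. Another line of work decomposes the graph into ears or chains \cite{MR,FRT,MNS}. In 2025, Bourneuf and Planken \cite{BP} gave a modular algorithm built on the characterization of Cunningham and Edmonds. We give a new proof of their main theorem.

\begin{theorem}[\cite{HT,BP}]\label{thm:main}
The Tutte-decomposition of a 2-connected graph with $n$ vertices and $m$ edges, together with all its triconnected components, can be computed deterministically in time $O(n+m)$.
\end{theorem}

\paragraph{Overview of the algorithm.}
Fix an edge $st$. A \emph{piece} is a connected set of vertices which avoids $s$ and $t$ and has exactly two neighbours. If we repeatedly replace a minimal piece by an edge between its neighbours, then each step splits off a triangle or a 3-connected graph. The difficulty is to find the minimal pieces quickly.

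We number the vertices so that every piece is an interval with one neighbour on its left and one on its right. We then read the vertices from left to right, keeping those which have been read but not yet deleted on a stack, grouped into \emph{runs}. A piece which meets the stack will always contain the top run. If the top run has two neighbours on its left, such a piece must extend further left, so we merge the top two runs. If it has two neighbours on its right, such a piece must extend further right, so we read another vertex. Otherwise the top run is itself a minimal piece, and we split it off. The two tests only involve the two smallest and the two largest neighbours of a run, so they take constant time. Finally, we merge triangles into cycles.

\paragraph{Comparison to earlier algorithms.}
The algorithms of \cite{HT,GM,BP} work on a depth-first search tree, where 2-separators come in two types that are detected by different means, and where highpoints are needed as well as lowpoints. The algorithm of \cite{BP} also relies on range-minimum queries and on a special linear-time union-find structure. The approach through ears or chains has to determine how the rest of the graph overlaps along each path. None of this is needed here. The search tree serves only to produce the numbering, after which all 2-separators are handled by the same rule. The proof uses nothing beyond textbook facts on depth-first search, radix sort and tree-decompositions, and Menger's theorem. In particular, it does not assume the structure theorems of \cite{Tutte,CE}.

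\paragraph{Related work.}
Several ingredients are borrowed. Our numbering is an $st$-numbering \cite{ET}, a notion also used in \cite{FRT}. We obtain it by Tarjan's list-insertion procedure \cite{Tarjan}, visiting children in an order which is essentially that of Hopcroft and Tarjan \cite{HT}. The plan of splitting greedily and merging afterwards is also from \cite{HT}. The closest precedent for the interval property is in \cite[Section~3.3]{BP}: in a suitable preorder, the sides of a half-connected 2-separation become cyclic intervals once the separator is removed. Our stack resembles those in Gabow's path-based search \cite{Gabow} and in algorithms for common intervals \cite{UY,BH}. Superbubbles, a restricted directed analogue of pieces, are likewise found as intervals of a topological order \cite{Bra}. Lemma~\ref{lem:criterion} is a variant of a criterion of Carmesin and Kurkofka \cite{CK}. To our knowledge, what is new is Theorem~\ref{thm:numbering}, which places every piece as an interval \emph{between} its two neighbours, and the sweep that this makes possible.

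\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:numbering} constructs the numbering and Section~\ref{sec:sweep} presents the sweep. Section~\ref{sec:structure} shows how to recognize the Tutte-decomposition, and Section~\ref{sec:build} completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $G=(V,E)$ is a simple 2-connected graph with $n\ge3$ vertices and $m$ edges. For a vertex set $X$ of a graph $H$, the \emph{neighbours} of $X$ are the vertices outside $X$ adjacent to a vertex of $X$; they form the set $N_H(X)$. We identify components with their vertex sets. The graph $H+ab$ is $H$ with the edge $ab$ added if it is missing. We write $[i,j)$ for $\{i,\dots,j-1\}$.

\subsection{Separations}

A \emph{2-separation} of $G$ is an unordered pair $(A,B)$ with $A\cup B=V$ and $|A\cap B|=2$ such that $A\setminus B$ and $B\setminus A$ are nonempty and no edge joins them. The set $A\cap B$ is its \emph{separator}, and is called a \emph{2-separator} of $G$. Two 2-separations are \emph{nested} if they can be written as $(A,B)$ and $(C,D)$ with $A\subseteq C$ and $D\subseteq B$. A 2-separation is \emph{totally-nested} if it is nested with all the others.

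Deleting an edge from the tree of a tree-decomposition leaves two subtrees. The edge \emph{induces} the pair formed by the unions of the bags in these subtrees, and its \emph{adhesion set} is the intersection of the bags at its ends. The \emph{torso} at a node is the subgraph induced by its bag, with the adhesion sets of the incident edges made complete. As in \cite{BP}, the \emph{Tutte-decomposition} of $G$ is the tree-decomposition, unique up to isomorphism, whose edges induce the totally-nested 2-separations, each exactly once. Its torsos are the \emph{triconnected components}. The other usual convention, with multigraphs and virtual edges, is covered by Remark~\ref{rem:spqr}.

\begin{observation}\label{obs:two}
If $X\subseteq V$ is nonempty and misses at least two vertices, then $|N_G(X)|\ge2$. In particular, if $|S|=2$ then every component of $G-S$ has neighbourhood $S$.
\end{observation}

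Indeed, otherwise $G-N_G(X)$ would be disconnected with $|N_G(X)|\le 1$.

\subsection{Search trees}

Fix an edge $st$ and a depth-first search tree $T$ of $G$, rooted at $s$, whose first edge is $st$. Every edge of $G$ joins a vertex to one of its ancestors. As $G-s$ is connected, $t$ is the only child of $s$. We write $p(v)$ for the parent of $v$, $d(v)$ for its depth, and $\Desc(v)$ for the set of its descendants, including $v$.

For $v\notin\{s,t\}$, let $L(v)=N_G(\Desc(v))$. This set consists of proper ancestors of $v$ and contains $p(v)$. Let $\low(v)$ be its element of least depth. By Observation~\ref{obs:two} we have $|L(v)|\ge2$, so $\low(v)$ is a proper ancestor of $p(v)$. Set
\[
\key(v)=\begin{cases}2\,d(\low(v))&\text{if }|L(v)|=2,\\ 2\,d(\low(v))+1&\text{if }|L(v)|\ge3.\end{cases}
\]

\section{Numbering the vertices}\label{sec:numbering}

\begin{definition}
A \emph{piece} is a component of $G-S$, for some set $S$ of two vertices, which contains neither $s$ nor $t$. A numbering of $V$ by $1,\dots,n$ is \emph{good} if $s=1$, $t=n$, and every piece $P$ is an interval with one neighbour smaller than $\min P$ and the other larger than $\max P$.
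\end{definition}

This section proves the following.

\begin{theorem}\label{thm:numbering}
A good numbering exists and can be computed in time $O(n+m)$.
\end{theorem}

Start with the list $(s,t)$. Go through the other vertices in a preorder of $T$ in which the children of each vertex are visited by non-increasing key, and apply the following rule:
\begin{center}
\emph{insert $v$ immediately next to $p(v)$, on the side where $\low(v)$ lies.}
\end{center}
Number the vertices by their final positions. Each $v$ is inserted between $p(v)$ and $\low(v)$, so $s=1$ and $t=n$.

\begin{lemma}\label{lem:basic}
For every $v\notin\{s,t\}$, the set $\Desc(v)$ is an interval, and $v$ has both a smaller and a larger neighbour.
\end{lemma}

\begin{proof}
When $v$ is inserted, it is the only member of $\Desc(v)$ in the list. A later vertex $w$ belongs to $\Desc(v)$ if and only if $p(w)$ does. So members are inserted next to members and non-members next to non-members, and the members stay consecutive.

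The vertex $v$ lies between $p(v)$ and $\low(v)$, so we are done if it is adjacent to $\low(v)$. Otherwise some child $c$ of $v$ has $\low(c)=\low(v)$. Then $c$ lies between $v$ and $\low(v)$, so $v$ lies between its neighbours $p(v)$ and $c$.
\end{proof}

\begin{lemma}\label{lem:good}
The numbering is good.
\end{lemma}

\begin{proof}
Let $P$ be a piece. By Lemma~\ref{lem:basic}, $\min P$ has a smaller neighbour and $\max P$ has a larger one. These are the two neighbours of $P$, so it remains to prove that $P$ is an interval.

Let $x$ be a vertex of $P$ of least depth, let $a=p(x)$, and write $N_G(P)=\{a,b\}$. Since $P$ is connected and contains no proper ancestor of $x$, we have $P\subseteq\Desc(x)$. Suppose that some $w\notin P$ lies between two vertices of $P$. Then $w\neq b$, and $w\in\Desc(x)$ by Lemma~\ref{lem:basic}. The tree path from $x$ to $w$ can only leave $P$ through $b$. Hence $b\in\Desc(x)$, and $w\in\Desc(c)$ for a child $c$ of $b$.

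Since $b$ is not between two vertices of $P$, some $u\in P$ lies between $w$ and $b$. As $\Desc(b)$ is an interval, $u\in\Desc(c')$ for a child $c'$ of $b$. The sets $\Desc(c)$ and $\Desc(c')$ are connected in $G-\{a,b\}$, so the first is disjoint from $P$ and the second is contained in $P$. Both are intervals avoiding $b$, so $c'$ lies between $c$ and $b$. Therefore $c'$ was inserted after $c$, and $\key(c')\le\key(c)$.

We now compute the opposite inequality. The ancestors of $b$ that lie in $P$ are exactly the inner vertices of the tree path from $a$ to $b$.
\begin{itemize}
\item The set $L(c)$ avoids $P$, so it consists of $b$ and ancestors of $a$. Either $L(c)=\{a,b\}$ or $d(\low(c))<d(a)$. In both cases $\key(c)\le 2d(a)$.
\item The set $L(c')$ is contained in $P\cup\{a,b\}$. It meets $P$, because $P$ is connected and $x\notin\Desc(c')$. Either $d(\low(c'))>d(a)$, or $L(c')$ contains $a$, $b$ and a vertex of $P$. In both cases $\key(c')>2d(a)$.
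\end{itemize}
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:numbering}]
Only the running time is left. The two elements of least depth in $L(v)$ are obtained from the neighbours of $v$ and the corresponding two elements for each child of $v$. They determine $\key(v)$, since $|L(v)|=2$ if and only if the second one is $p(v)$. One bucket sort then orders all the lists of children.

We keep the list doubly linked, and each vertex remembers on which side of it its most recently inserted child lies; for $s$, this is the right side. When we insert $v$, the most recent child $w$ of $\low(v)$ is an ancestor of $p(v)$. The set $\Desc(w)$ is an interval avoiding $\low(v)$, by Lemma~\ref{lem:basic} or because $w=t$. So $p(v)$ and $w$ are on the same side of $\low(v)$, and the remembered bit tells us in constant time where to put $v$.
\end{proof}

From now on we identify the vertices with their numbers in a good numbering. The tree $T$ is no longer needed.

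\section{Splitting off the pieces}\label{sec:sweep}

Let $R$ be a set of vertices of a graph $H$ with $N_H(R)=\{a,b\}$. To \emph{split off} $R$ is to replace $H$ by $H-R+ab$. The \emph{part} produced by this operation is the graph $H[R\cup\{a,b\}]+ab$. Our goal is the following.

\begin{theorem}\label{thm:sweep}
In time $O(n+m)$, one can reduce $G$ to the edge $st$ by successively splitting off sets which avoid $s$ and $t$, and list the parts produced, in such a way that every part is a triangle or is 3-connected.
\end{theorem}

\subsection{The sweep}

Algorithm~\ref{alg:sweep} maintains the current graph $H$, the next vertex $j$ to be read, and a stack of nonempty vertex sets called \emph{runs}. The vertices of $H$ are \emph{live}. A piece of $G$ is \emph{active} if both its neighbours in $G$ are live. Whenever the stack is nonempty, $R$ denotes the top run and $i=\min R$.

\begin{algorithm}[ht]
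\caption{The sweep}\label{alg:sweep}
\begin{algorithmic}[1]
\State $H\gets G$; \ $j\gets2$; \ the stack is empty
\While{$j<n$ or the stack is nonempty}
  \If{the stack is nonempty and $R$ has, in $H$, at least two neighbours smaller than $i$}
    \State \textsc{Merge}: replace the top two runs by their union
  \ElsIf{the stack is empty or $[i,j)$ has, in $G$, at least two neighbours in $[j,n]$}
    \State \textsc{Push}: push the run $\{j\}$ and increase $j$ by one
  \Else
    \State \textsc{Split}: split off $R$ from $H$, output the part produced, and pop $R$
  \EndIf
\EndWhile
\end{algorithmic}
\end{algorithm}

The second test concerns the \emph{original} graph and the whole interval $[i,j)$, deleted vertices included. Thanks to this, we never have to locate the run that contains the smaller end of a new edge.

For example, take $V=\{1,\dots,5\}$ with edges $12,13,15,24,25,34,45$. The algorithm pushes $2$ and $3$, and splits off $\{3\}$, producing a triangle and the new edge $14$. It then pushes $4$, merges, and splits off $\{2,4\}$, producing a $K_4$.

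\subsection{Correctness}

We maintain four invariants, which clearly hold at the start.
\begin{enumerate}[label=(I\arabic*),ref=(I\arabic*)]
\item\label{I1} We have $j\le n$, and the vertices in $\{1\}\cup[j,n]$ are live. From bottom to top, the runs list the live vertices of $[2,j)$ in increasing order.
\item\label{I2} For every set $S$ of live vertices, two vertices of $H-S$ are connected in $H-S$ if and only if they are connected in $G-S$.
\item\label{I3} If $x<y$ are adjacent in $H$ but not in $G$, then $y$ has a neighbour in $G$ which lies in $[x,j)$.
\item\label{I4} If an active piece meets a run $Q$, then it contains $[\min Q,j)$.
\end{enumerate}

\begin{lemma}\label{lem:minimal}
Suppose that the invariants hold, and let $X\subseteq R$ be nonempty with $|N_H(X)|\le2$. Then $X=R$, the graph $H[R]$ is connected, and $|N_H(R)|=2$.
\end{lemma}

\begin{proof}
Let $Y$ be a component of $H[X]$ and let $S=N_H(Y)$, so $|S|\le2$. By \ref{I2}, $Y$ is the set of live vertices of a component $P$ of $G-S$. Thus $P$ avoids $1$ and $n$, and Observation~\ref{obs:two} gives $N_G(P)=S$ and $|S|=2$. So $P$ is an active piece. By \ref{I4} it contains $R$, whence $Y=R$.
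\end{proof}

\begin{lemma}\label{lem:steps}
Every step of Algorithm~\ref{alg:sweep} is well defined and preserves the invariants. Every part which is output is a triangle or is 3-connected.
\end{lemma}

\begin{proof}
\textsc{Merge}. The run $R$ has two neighbours in $H$ smaller than $i$. One of them is not $1$, so there is a run $R'$ directly below $R$. Only \ref{I4} needs an argument. Let $P$ be an active piece meeting $R$, so that $R\subseteq P$. By \ref{I2}, $N_H(R)\subseteq P\cup N_G(P)$. Since the numbering is good, only one vertex of $N_G(P)$ is smaller than $i$. Hence $P$ contains a live vertex smaller than $i$. This vertex lies in a lower run, and \ref{I4} applied to that run gives $[\min R',j)\subseteq P$.

\smallskip
\textsc{Push}. We have $j<n$, by the loop condition if the stack is empty and by the test otherwise. Again only \ref{I4} needs an argument, and it is trivial for the new run. Let $P$ be an active piece meeting an older run, so that $[i,j)\subseteq P$. We must show that $j\in P$. Two vertices of $[j,n]$ are neighbours of $[i,j)$ in $G$, and only one vertex of $N_G(P)$ lies in $[j,n]$. So $P$ meets $[j,n]$, and it contains $j$ because it is an interval.

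\smallskip
\textsc{Split}. By \ref{I1}, every vertex of $N_H(R)$ is smaller than $i$ or lies in $[j,n]$. At most one is smaller than $i$, as the first test failed. By \ref{I3}, those in $[j,n]$ are neighbours of $[i,j)$ in $G$, so there is at most one of them, as the second test failed. By Lemma~\ref{lem:minimal}, $H[R]$ is connected and $N_H(R)=\{a,b\}$ with $a<i$ and $b\geq j$. So $R$ can be split off.

A path through $R$ can be shortened using the edge $ab$, and this edge can be replaced by a path through $R$. This preserves \ref{I2}. We just saw that $b$ is a neighbour of $[i,j)$ in $G$, which gives \ref{I3} for the new edge. Invariant \ref{I1} is clear. So is \ref{I4}, because no new run or active piece appears.

Let $K$ be the part produced. If $|R|=1$ then $K$ is a triangle. Otherwise $K$ has at least four vertices; suppose that $K-S$ is disconnected with $|S|\le2$. Since $ab$ is an edge of $K$, some component $X$ of $K-S$ avoids both $a$ and $b$. Then $X\subseteq R$ and $N_H(X)\subseteq S$, so $X=R$ by Lemma~\ref{lem:minimal}. This forces $S=\{a,b\}$, and $X$ is the only component of $K-S$, a contradiction.
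\end{proof}

\subsection{Running time}

\begin{proof}[Proof of Theorem~\ref{thm:sweep}]
There are $n-2$ pushes, and every other step decreases the number of runs. So the algorithm stops after $2(n-2)$ steps, and then $H$ is the edge $st$ by \ref{I1}. In view of Lemma~\ref{lem:steps}, it remains to implement the steps.

We store $H$ by adjacency lists, in which we tolerate repeated entries and ignore deleted vertices. A split marks the vertices of $R$ as deleted and appends $a$ and $b$ to each other's lists. The lists thus have total length at most $2(m+n)$.

The \emph{span} of a run $Q$ is $[\min Q,q)$, where $q$ is the minimum of the run directly above $Q$, or $q=j$ if $Q$ is on top. With each run $Q$ we store a linked list of its vertices in increasing order, and the following two sets (with fewer elements if there are not enough candidates):
\begin{itemize}
\item $\lambda(Q)$, the two smallest vertices $u$ such that $uv\in E(H)$ and $u<v$ for some $v\in Q$;
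\item $\rho(Q)$, the two largest vertices adjacent in $G$ to some vertex of the span of $Q$.
\end{itemize}
The first test asks whether $\lambda(R)$ has two elements smaller than $i$, and the second whether $\rho(R)$ has two elements in $[j,n]$. Both take constant time.

A push computes $\lambda$ and $\rho$ for the new run by scanning the adjacency lists of $j$. A merge concatenates two lists and combines the sets $\lambda$ and $\rho$ in constant time. A split finds the part by scanning the adjacency lists of the vertices of $R$. The run below $R$, if there is one, absorbs the span of $R$, so we combine its set $\rho$ with $\rho(R)$. No set $\lambda$ changes, because $b$ and the deleted vertices are larger than all vertices remaining on the stack.

Each adjacency list is scanned a bounded number of times, so the time and the total size of the parts are $O(n+m)$. One radix sort at the end removes repeated edges from the parts.
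\end{proof}

\section{The structure of gluings}\label{sec:structure}

We now describe the families of parts from which the Tutte-decomposition can be read off. This section is purely structural.

Let $\cK$ be a family of graphs on subsets of $V$, called \emph{parts}. A \emph{link} is a pair of vertices which is an edge of some part, and its \emph{degree} is the number of such parts. Let $T_\cK$ be the bipartite graph which joins every part to each of its edges. Give a part $K$ the bag $V(K)$, and a link $xy$ the bag $\{x,y\}$.

\begin{definition}
The family $\cK$ is a \emph{gluing} of $G$ if
\begin{enumerate}[label=(G\arabic*),ref=(G\arabic*)]
\item\label{G1} every part is a cycle or is 3-connected;
\item\label{G2} $T_\cK$ with these bags is a tree-decomposition of $G$;
\item\label{G3} every edge of $G$ is a link, and every link of degree $1$ is an edge of $G$.
\end{enumerate}
A link is \emph{redundant} if it is not an edge of $G$, has degree $2$, and both its parts are cycles.
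\end{definition}

\begin{theorem}\label{thm:gluing}
Let $\cK$ be a gluing of $G$ without redundant links. Deleting from $T_\cK$ the links of degree $1$ and suppressing those of degree $2$ yields the Tutte-decomposition of $G$. The torso at a part $K$ is $K$ itself, and the torso at a remaining link is a $K_2$.
\end{theorem}

For a part $K$ and an edge $e$ of $K$, let $W(K,e)$ be the set of vertices outside $K$ which occur in a bag of the component of $T_\cK-K$ containing $e$. By \ref{G2}, these sets partition $V\setminus V(K)$, and all neighbours of $W(K,e)$ are ends of $e$. By Observation~\ref{obs:two}, every component of $G[W(K,e)]$ is adjacent to both ends of $e$. If $e$ is not an edge of $K$, set $W(K,e)=\emptyset$.

\begin{lemma}\label{lem:parts}
Let $K$ be a part of a gluing of $G$.
\begin{enumerate}[label=\textup{(\alph*)},ref=(\alph*)]
\item\label{Pa} Every edge of $G$ with both ends in $K$ is an edge of $K$.
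\item\label{Pb} The ends of every edge $e$ of $K$ are joined by a path of $G$ whose inner vertices lie in $W(K,e)$.
\item\label{Pc} If $x,y\in V(K)$ are distinct and $K-\{x,y\}$ is connected, then $V\setminus(\{x,y\}\cup W(K,xy))$ is a component of $G-\{x,y\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{Pa} Such an edge $xy$ is a link, and all bags on the path from $xy$ to $K$ in $T_\cK$ contain $x$ and $y$. So the link preceding $K$ on this path is $xy$.

\ref{Pb} If $e\notin E$ then $e$ lies in a second part, by \ref{G3}. A third vertex of that part belongs to $W(K,e)$, and we route the path through a component of $G[W(K,e)]$.

\ref{Pc} By \ref{Pb}, the set $V(K)\setminus\{x,y\}$ lies in one component of $G-\{x,y\}$. For $e\neq xy$, every component of $G[W(K,e)]$ is adjacent to an end of $e$ outside $\{x,y\}$, so it lies in the same component. The set $W(K,xy)$ has no neighbour outside $\{x,y\}$.
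\end{proof}

The hypothesis of \ref{Pc} holds whenever $xy$ is an edge of $K$. Hence, for every link $xy$:
\begin{quote}
$(\ast)$ \ The components $X$ of $G-\{x,y\}$ correspond bijectively to the edges of $T_\cK$ at $xy$, and the edge corresponding to $X$ induces $(X\cup\{x,y\},V\setminus X)$.
\end{quote}

Call two vertices \emph{inseparable} if no set of two other vertices separates them in $G$.

\begin{lemma}\label{lem:criterion}
A 2-separation $(A,B)$ with separator $\{x,y\}$ is totally-nested if and only if $x$ and $y$ are inseparable and at least one of $G[A\setminus B]$ and $G[B\setminus A]$ is connected.
\end{lemma}

\begin{proof}
Suppose that a set $S$ of two other vertices separates $x$ from $y$, and let $X$ be the component of $G-S$ containing $x$. If instead $G[A\setminus B]$ and $G[B\setminus A]$ are both disconnected, let $S=\{x,y\}$ and let $X$ be the union of one component of each. In either case, neither side of the 2-separation $(X\cup S,V\setminus X)$ contains $A$ or $B$, so $(A,B)$ is not totally-nested.

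Conversely, assume both conditions and let $(C,D)$ be a 2-separation. If $C\cap D=\{x,y\}$, then a connected one of $A\setminus B$ and $B\setminus A$ is contained in $C\setminus D$ or in $D\setminus C$, so the two separations are nested. Otherwise, by inseparability, we may assume that $x,y\in C$. Every component of $G[D\setminus C]$ is adjacent to both vertices of $C\cap D$, and one of these is outside $\{x,y\}$. So $D\setminus\{x,y\}$ is connected, and we may assume that it lies in $B\setminus A$. Then $D\subseteq B$ and $A\subseteq C$.
\end{proof}

\begin{lemma}\label{lem:links}
Let $\cK$ be a gluing of $G$ without redundant links, and let $\{x,y\}$ be a 2-separator of $G$. Then $x$ and $y$ are inseparable if and only if $xy$ is a link.
\end{lemma}

\begin{proof}
Let $xy$ be a link. Adjacent vertices are inseparable, so assume that $xy\notin E$. As $xy$ is not redundant, it has degree at least $3$ or lies in a 3-connected part. In the first case, $(\ast)$ gives three components of $G-\{x,y\}$, each adjacent to $x$ and $y$. In the second case, we apply Menger's theorem in that part, followed by Lemma~\ref{lem:parts}\ref{Pb}. Either way $G$ has three internally disjoint $x$--$y$ paths, so $x$ and $y$ are inseparable.

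Conversely, let $x$ and $y$ be inseparable. If no bag contained both, then the first edge of the path in $T_\cK$ from the bags containing $x$ to those containing $y$ would have an adhesion set of size two avoiding $x$ and $y$ and separating them. So some part $K$ contains both. Suppose that $xy$ is not an edge of $K$. Since $G-\{x,y\}$ is disconnected, so is $K-\{x,y\}$ by Lemma~\ref{lem:parts}\ref{Pc}. Thus $K$ is a cycle, in which the two neighbours of $x$ separate $x$ from $y$. They do so in $G$ as well: along any path of $G$, consecutive visits to $V(K)$ are adjacent in $K$, by Lemma~\ref{lem:parts}\ref{Pa} and because an excursion outside $K$ stays in a single set $W(K,e)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gluing}]
By $(\ast)$, a link is a 2-separator if and only if its degree is at least $2$. So by Lemmas~\ref{lem:criterion} and~\ref{lem:links}, the totally-nested 2-separations are the pairs $(X\cup\{x,y\},V\setminus X)$, where $xy$ is a link of degree at least $2$ and $X$ is a component of $G-\{x,y\}$. By $(\ast)$, these are the separations induced by the edges of $T_\cK$ at such links. Two of these edges induce the same separation exactly when they are the two edges at a link of degree $2$. After the deletions and suppressions we still have a tree-decomposition, and it induces every totally-nested 2-separation once and nothing else.

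The adhesion sets at a part $K$ are its links of degree at least $2$, and its other links are edges of $G$. With Lemma~\ref{lem:parts}\ref{Pa}, this shows that the torso at $K$ is $K$. The torso at a link is clearly a $K_2$.
\end{proof}

\section{Building the Tutte-decomposition}\label{sec:build}

It remains to turn the output of the sweep into a gluing without redundant links.

\begin{lemma}\label{lem:isgluing}
The parts listed in Theorem~\ref{thm:sweep} form a gluing of $G$.
\end{lemma}

\begin{proof}
We undo the splits one at a time, and show that the parts restored so far form a gluing of the current graph. Just before the last split, the graph $H$ is equal to the last part, which alone is a gluing of $H$.

Now let $H'=H-R+ab$ arise from $H$ by a split producing $K$, and suppose that the later parts form a gluing of $H'$. Then $ab$ is a link, as it is an edge of $H'$. Adding $K$ attaches a new node to this link. The other edges of $K$ have an end in $R$, so they are new links and become leaves attached to $K$. Since $K$ and $H'$ share only $a$ and $b$, and together contain all edges of $H$, we obtain a tree-decomposition of $H$ in which every edge of $H$ is a link. A link of degree $1$ is an edge of $K$ or of $H'$ other than $ab$, hence an edge of $H$.
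\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute a good numbering by Theorem~\ref{thm:numbering} and run the sweep. By Theorem~\ref{thm:sweep} and Lemma~\ref{lem:isgluing}, this gives a gluing $\cK$ of total size $O(n+m)$. A radix sort of the edges of $G$ and of all parts constructs $T_\cK$ and identifies the redundant links.

Let $e$ be a redundant link, with parts $K$ and $K'$. By \ref{G2} these two cycles share only the ends of $e$, so $(K\cup K')-e$ is a cycle. Replacing $K$ and $K'$ by this cycle contracts the path $K,e,K'$ of $T_\cK$. The result is a gluing whose redundant links are the former ones except $e$. We can therefore perform all these replacements at once, in linear time: for each component of the subforest of $T_\cK$ formed by the redundant links and their incident edges, take the union of its parts and delete its links.

We now have a gluing without redundant links. Theorem~\ref{thm:gluing} turns it into the Tutte-decomposition and its torsos, again in linear time.
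\end{proof}

\begin{remark}\label{rem:spqr}
In \cite{Tutte,HT}, triconnected components are multigraphs with virtual edges, and they form the nodes of the SPQR tree. They are read off from the same final gluing. For a link $e$, let $w(e)$ be its degree plus its multiplicity in $G$, so that $w(e)\ge2$. If $w(e)\ge3$, create a bond of $w(e)$ parallel edges, one paired with the copy of $e$ in each part and the rest being the edges of $G$ on this pair. If $w(e)=2$, then either $e$ is a real edge of its only part, or its two copies are paired with each other. These multigraphs arise from $G$ by successive splits along the edges of a tree. Each is a cycle, a bond or 3-connected, and no virtual edge pairs two cycles or two bonds. This is the classical description of the triconnected components \cite{HT,CE}. Inputs with parallel edges are handled in the same way, by running the algorithm on the underlying simple graph.
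\end{remark}

\end{document}
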